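\documentclass{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{Regular actions on the apartments of a generalized polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\inv}{^{-1}}

\begin{document}
\maketitle
\begin{abstract}
  For every $n\geq 6$ with $n\equiv 2 \pmod 4$ we construct infinite
  thick generalized $n$-gons with a group acting regularly on the
  ordered apartments. This gives non-split $BN$-pairs of rank $2$ with
  $B\cap N=1$.
\end{abstract}

\section{Introduction}

A sharply $2$-transitive group acts regularly on the ordered apartments
of a building of rank $1$. In rank $2$ the same condition is satisfied
by $\mathrm{SL}_3(2)$, $\mathrm{Sp}_4(2)$, $G_2(2)$ and ${}^2F_4(2)$ on
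their generalized polygons. Grundh\"ofer and Van Maldeghem \cite{GVM}
proved that for odd $n$ the Fano plane is the only thick generalized
$n$-gon with such a group. This left the even case open, and to our
knowledge no infinite example was known. The free constructions of Tits
\cite{Ti} and Tent \cite{Te} give transitivity on ordered apartments,
but do not make the stabilizers trivial. We show that infinite examples
exist for all $n\geq 6$ with $n\equiv 2\pmod 4$. The case that $4$
divides $n$ is not decided here.

We use the idea by which Tent and Ziegler \cite{TZ} constructed
non-split sharply $2$-transitive groups. They call an incomplete action
good if it satisfies restrictions on the elements fixing or flipping a
pair, and show that it remains good when new points are added and when
orbits are joined by new generators. As in \cite{RST,RT} we join orbits
by amalgams and HNN-extensions, and one of our steps modifies the free
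completion of \cite{Ti}. The new feature in rank $2$ is that the
involution flipping two opposite points will have to preserve
\emph{all} shortest paths between them.

\section{The construction}

Throughout, $n=2m$ with $m\geq 3$ odd. All graphs are bipartite, with
vertices called points and lines, and have girth at least $2n$ and
valencies at least $2$. They need not be connected. Groups act from the
right and preserve types. We write $d$ for the distance and call
vertices at distance $n$ \emph{opposite}. An \emph{apartment} is a cycle
of length $2n$, and an \emph{ordered apartment} is an apartment with a
chosen edge. By the assumption on the girth, a path of length less than
$n$ is the unique geodesic between its ends, and two different
$n$-paths with the same ends form an apartment. A \emph{generalized
$n$-gon} is such a graph of diameter $n$. It is \emph{thick} if all
valencies are at least $3$.

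\begin{theorem}\label{t:main}
  Let $H$ be a group without elements of order $4$. Then $H$ embeds into
  a group $G$ acting on an infinite thick generalized $n$-gon such that
  \begin{enumerate}
  \item $G$ is regular on the ordered apartments;
  \item only the identity fixes three collinear points.
  \end{enumerate}
\end{theorem}

For $n\geq 10$ these polygons cannot be Moufang, by \cite{TW}. Recall
that a $BN$-pair is \emph{split} if $B=U(B\cap N)$ for a nilpotent normal
subgroup $U$ of $B$. Split $BN$-pairs of rank $2$ have been classified,
see the survey \cite{Te2}. In contrast we have:

\begin{corollary}
  There are infinite groups with a saturated $BN$-pair whose Weyl group
  is dihedral of order $2n$, such that $B\cap N=1$ and $B$ has trivial
  centre. These $BN$-pairs are not split.
\end{corollary}
\begin{proof}
  Let $B$ be the stabilizer in $G$ of an edge $(x,L)$, and $N$ the
  stabilizer of an apartment through this edge. They form a saturated
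  $BN$-pair with $B\cap N=1$. Let $y\neq x$ be a point on $L$, and choose
  an $n$-path through $x$ and $L$ with midpoint $y$. It lies in more than
  one apartment, so some $g\in B\setminus 1$ fixes it pointwise. The
  fixed graph of $g$ is connected. It contains no path of length $n+1$,
  since $g$ would then fix an apartment. So it is a tree with centre
  $y$. Hence the centre of $B$ fixes every point on $L$ and is trivial.
\end{proof}

Fix an apartment $A_0$ and let $W$ be its group of type preserving
automorphisms, which is dihedral of order $2n$. We consider actions of
groups $G\geq W$ on graphs $\Gamma\supseteq A_0$ which extend the action
of $W$. The translates of $A_0$ are the \emph{standard} apartments.

A \emph{reflection} is an involution which fixes a line. Two vertices
are \emph{flipped} if they are interchanged by a reflection. Since $m$ is
odd, opposite points on a standard apartment are flipped. A pair of
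points at distance at least $n$ is \emph{active} if it is flipped or lies
on an apartment.

\begin{definition}\label{d:good}
  The action of $G$ on $\Gamma$ is \emph{good} if the following holds.
  \begin{enumerate}
  \item A nontrivial element of finite order which fixes a vertex is an
    involution, and does not fix both a point and a line. Different
    reflections do not commute, and no element has order $4$.
  \item If $g$ has infinite order, then its fixed vertices have mutual
    distance at most $n$ and include neither an apartment nor three
    collinear points. Opposite points fixed by $g$ lie on a standard
    apartment.
  \item No reflection maps a line to an opposite line.
  \item If $y\neq y'$ are points on a line $L$ and both $\{x,y\}$ and
    $\{x,y'\}$ are active, then $d(x,L)<n$.
  \end{enumerate}
\end{definition}

Only condition 2 refers to $A_0$, so for a torsion group the definition
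makes sense without $A_0$. Goodness passes to unions of chains, because
along a chain the distance of two vertices is eventually constant.

The midpoint of an $n$-path between two lines is a point. So in the
presence of condition 1, condition 3 says that no reflection acts on an
apartment as the \emph{half-turn}, which maps every vertex to the
opposite one.

\begin{lemma}\label{l:basic}
  Assume conditions 1--3 and let $r$ be a reflection.
  \begin{enumerate}
  \item[(i)] Only the identity fixes an apartment pointwise, or fixes a
    point and a line at distance greater than $n$.
  \item[(ii)] If $r$ flips two opposite points, it stabilizes every
    $n$-path between them. If $r$ stabilizes an apartment, it fixes a
    line on it.
  \item[(iii)] Two points at distance at least $n$ are flipped by at
    most one reflection.
  \item[(iv)] If $L$ is a line with $d(L,Lr)>n$, then the stabilizer of
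    $\{L,Lr\}$ is $\langle r\rangle$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (i) is immediate. In (ii), an $n$-path $\delta$ with
  $\delta r\neq\delta$ would give an apartment $\delta\cup\delta r$ on
  which $r$ is the half-turn. The second statement holds since $r$ fixes
  no point and is not a half-turn.

  For (iii) let $r\neq r'$ both flip $x$ and $y$. If $d(x,y)>n$, then
  $rr'$ has finite order and fixes $x$. So it is an involution and
  $r,r'$ commute, a contradiction. If $d(x,y)=n$, then $rr'$ fixes all
  $n$-paths from $x$ to $y$ pointwise by (ii), so it has infinite order.
  By condition 2 there are at least two such paths, contradicting (i).

  In (iv), every nontrivial element fixing $L$ and $Lr$ is a reflection.
  So the pointwise stabilizer is abelian and hence of order at most $2$.
  It is therefore centralized by $r$, and so it is trivial.
\end{proof}

\begin{lemma}[Adding paths]\label{l:paths}
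  Let the action of $G$ on $\Gamma$ be good. Form $\Gamma^+$ by adding
  \begin{enumerate}
  \item[(R)] a new path of length $n-2$ between any two flipped lines at
    distance greater than $n$;
  \item[(F)] a new path of length $n-1$ between any point $x$ and line
    $L$ at distance greater than $n$ such that $x$ lies on $Lr$ for no
    reflection $r$.
  \end{enumerate}
  Then the action of $G$ on $\Gamma^+$ is good, and any point and line
  of $\Gamma$ have distance less than $n$ in $\Gamma^+$.
\end{lemma}
\begin{proof}
  We call the vertices of $\Gamma$ old and the others new. New vertices
  have valency $2$.

  We first check the girth. A cycle containing exactly one new path is
  long enough by the choice of its ends. So is a cycle with three or
  more, since $3(n-2)\geq 2n$. Consider a cycle with exactly two. If
  both are of kind (F), it has at least two old edges and is long
  enough. If they are of different kinds, it has an odd number of old
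  edges, and a single old edge is excluded by the last clause of (F).

  If both are of kind (R), the cycle can be too short only if they join
  a line $L$ to different lines $Lr$ and $Lr'$ which meet in a point
  $x$. Then $xr$ and $xr'$ lie on $L$, and the pairs $\{x,xr\}$,
  $\{x,xr'\}$ are active in $\Gamma$. By Lemma~\ref{l:basic}(iii) we
  have $xr\neq xr'$. So condition 4 gives $d(x,L)<n$ in $\Gamma$,
  contradicting $d(L,Lr)>n$. Thus $\Gamma^+$ has girth at least $2n$.

  From now on distances refer to $\Gamma^+$. By condition 3 for $\Gamma$
  and by (R) we have
  \begin{equation}\label{e:close}
    d(L,Lr)\leq n-2\quad\text{for every old line $L$ and every
    reflection $r$.}
  \end{equation}
  Together with (F) this proves the last assertion of the lemma.

  By Lemma~\ref{l:basic}, a path of kind (F) has trivial stabilizer, and
  the stabilizer of a path of kind (R) is generated by the reflection
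  reversing it. Its midpoint is a line, as $m-1$ is even. So there are
  no new reflections, and conditions 1 and 2 persist. Every apartment
  contains an old line, so condition 3 follows from \eqref{e:close}.

  Let $x,L,y,y'$ be as in condition 4. If $\{x,y\}$ lies on an apartment
  and $y$ is new, then $L$ lies on this apartment and $d(x,L)=n-1$. The
  same applies to $y'$. So we may assume that each of $y,y'$ which is
  new is flipped with $x$. There are two cases.
  \begin{enumerate}
  \item $L$ is old. If $y$ or $y'$ equals $xr$ for a reflection $r$,
    then $x$ lies on $Lr$ and \eqref{e:close} applies. Otherwise $y$ and
    $y'$ are old and both pairs lie on apartments. If $x$ is old we are
    done. If not, both apartments contain the new path through $x$. It
    has an end $u$ with $i=d(x,u)\geq 2$, and $d(u,y)=d(u,y')=n-i$.
    Since geodesics of length less than $n$ are unique,
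    $d(u,L)=n-i-1$. Hence $d(x,L)<n$.
  \item $L$ lies inside a new path $\gamma$. We may assume that $y$ is
    new, so $y=xr$ for a reflection $r$, and $x$ is new. If $y'$ is new,
    then $y'=xr'$ and $\gamma r=\gamma r'$. So $rr'\neq 1$ stabilizes
    $\gamma$ and is an involution, contradicting condition 1. If $y'$ is
    old, then $\{x,y'\}$ lies on an apartment. This apartment contains
    the path $x,Lr,y'r$, whence $d(y',y'r)=n-2$. Then $r$ fixes the
    midpoint of the geodesic from $y'$ to $y'r$, which is a point. This
    again contradicts condition 1.\qedhere
  \end{enumerate}
\end{proof}

The other two steps enlarge the group, and we treat them together. Let
$G'$ be the fundamental group of a graph of groups with Bass--Serre tree
$T$, see \cite{Se}. Suppose that every vertex group acts on a graph, and
that every edge group acts on a graph which is equivariantly embedded
into the graphs at both ends. This gives a graph $\Gamma_b$, called a
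\emph{piece}, for every vertex $b$ of $T$, and a common subgraph
$\Sigma_e$ of $\Gamma_b$ and $\Gamma_c$ for every edge $e=bc$. Gluing
the pieces along the $\Sigma_e$ yields a graph $\Gamma'$ on which $G'$
acts. We write $G_b$ and $G_e$ for the stabilizers in $G'$. We assume
that each $\Sigma_e$ is a union of at least two $n$-paths between two
opposite points. Thus any two vertices of $\Sigma_e$ lie on an apartment
of $\Sigma_e$, and the lines of $\Sigma_e$ have valency $2$ in it.

The pieces containing a vertex $v$ form a subtree $T_v$. So finitely
many vertices which pairwise share a piece lie in one piece. A vertex
outside $\Sigma_e$ lies on one of the two sides of $e$, and every path
from one side to the other meets $\Sigma_e$. Two vertices which share no
piece are \emph{separated} by some $e$, that is, they lie outside
$\Sigma_e$ on different sides. An \emph{$e$-arc} is a path which meets
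$\Sigma_e$ exactly in its two ends.

In a graph of girth at least $2n$ containing $\Sigma_e$, an $e$-arc has
length at least $n$, with equality only if its ends are opposite. If two
such graphs are glued along $\Sigma_e$, a cycle contained in neither has
an $e$-arc in both. By induction on finite subtrees of $T$ we see that
$\Gamma'$ has girth at least $2n$. Moreover:
\begin{enumerate}
\item[(G1)] The pieces and the $\Sigma_e$ are isometrically embedded.
  Each contains all paths of length less than $n$ between its vertices.
\item[(G2)] An apartment containing two vertices separated by $e$
  consists of two $e$-arcs of length $n$, one on each side.
\item[(G3)] An $n$-path whose ends share a piece is contained in a piece.
\end{enumerate}
For (G3), suppose that $e$ separates two vertices of the path. One of
them is on the side away from the piece containing the ends, so it lies
on an $e$-arc within the path. This arc is the whole path, which leaves
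no room for the other vertex.

Let $p,q\in\Sigma_e$ be opposite. We call an end $b$ of $e$ a \emph{dead
end} for $p,q$ if no reflection of $\Gamma_b$ flips them, all $n$-paths
between them in $\Gamma_b$ lie in $\Sigma_e$, and $e$ is the only edge
at $b$ with $p,q\in\Sigma_e$.

\begin{lemma}[Gluing]\label{l:glue}
  In this situation assume that the action of each $G_b$ on $\Gamma_b$
  is good, and that standard apartments of pieces are standard in
  $\Gamma'$. Assume further, for all $e$:
  \begin{enumerate}
  \item[(a)] The orders of the elements of $G_e$ divide $n$. An element
    of $G_e$ is a reflection of both adjacent pieces or of neither.
  \item[(b)] Any opposite points of $\Sigma_e$ are flipped by a
    reflection in $G_e$, or $e$ has a dead end for them.
  \item[(c)] If two $e$-arcs of length $n$ have different pairs of ends,
    then $0<d(u,u_1)\leq m$ for an end $u$ of the first and an end $u_1$
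    of the second.
  \item[(d)] The pieces containing a given apartment form a bounded
    subtree. So do the pieces containing two opposite points which are
    not on a standard apartment.
  \end{enumerate}
  Then the action of $G'$ on $\Gamma'$ is good. Two vertices which share
  no piece are joined by at most two $n$-paths.
\end{lemma}
\begin{proof}
  Suppose that two vertices separated by $e$ are joined by three
  $n$-paths. By (G2) these meet $\Sigma_e$ in three vertices, any two of
  which are the ends of an $e$-arc of length $n$. This contradicts (c)
  and proves the last assertion.

  \emph{Condition 1.} A finite group stabilizing a subtree of $T$ fixes a
  vertex of that subtree. So an element of finite order fixing $v$ fixes
  some $b\in T_v$. By (a), a reflection of $\Gamma'$ is a reflection of
  $\Gamma_b$ for every $b$ which it fixes. Hence condition 1 is
  inherited from the pieces.

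  \emph{Condition 2.} Let $g$ have infinite order. If $g$ fixes a vertex
  $b$ of $T$, then $b$ is unique by (a) and belongs to every
  $g$-invariant subtree. So all fixed vertices of $g$ lie in $\Gamma_b$,
  and we are done by (G1). Otherwise $g$ has an axis, and its fixed
  vertices lie in $\Sigma_e$ for every $e$ on the axis. Now the shape of
  $\Sigma_e$ and (d) give the claim.

  \emph{Condition 3.} Suppose that a reflection $r$ acts as the half-turn
  on an apartment $A$. If two opposite lines of $A$ shared a piece, then
  $r$ would fix some $b$ with both lines in $\Gamma_b$, which is
  impossible. So by (G2), $A$ consists of two arcs $\delta,\delta r$
  whose ends $p,q$ are points.

  Let $r$ fix $b_0\in T_p\cap T_q$. By (G3) there is a shortest path
  $b_0,\ldots,b_k$ in $T$ with $\delta\subseteq\Gamma_{b_k}$. No edge of
  this path has a dead end for $p,q$: at $b_0$ they are flipped, at the
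  inner vertices there are two edges, and $b_k$ is excluded by
  minimality. By (b) every edge of the path is fixed by a reflection
  flipping $p,q$. Applying Lemma~\ref{l:basic}(iii) in the successive
  pieces, all these reflections equal $r$. So $r$ fixes $b_k$, and
  $\delta r=\delta$ by Lemma~\ref{l:basic}(ii), a contradiction.

  \emph{Condition 4.} Let $(x,L,y,y')$ be a counterexample, so that
  $d(x,L)>n$. If $y'=xr$ for a reflection $r$, then $Lr$ contains $x$ and
  $yr$, and $d(L,Lr)>n$ by condition 3. Hence in that case
  \begin{equation}\label{e:second}
    (y,Lr,x,yr)\quad\text{is also a counterexample.}
  \end{equation}
  Up to exchanging $y$ and $y'$ there are four cases. We exclude them in
  turn, each for all counterexamples.

  \smallskip\noindent\emph{Case 1: $x$ shares a piece with $y$ and a
  piece with $y'$.} An active pair is active in every piece containing
  it. Indeed, if it lies in only one piece, this piece is fixed by any
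  reflection flipping the pair, and contains all $n$-paths joining it by
  (G3). If it lies in several, then in each of them it lies in some
  $\Sigma_e$ and hence on an apartment.

  Now if $y$ and $y'$ share a piece, then $x,y,y'$ and $L$ lie in one
  piece, contradicting condition 4 there. Otherwise some $e$ separates
  $y$ from $y'$. Then $x,L\in\Sigma_e$ and $d(x,L)\leq n$.

  \smallskip\noindent\emph{Case 2: $x$ shares a piece with $y$, and
  $y'=xr$ for a reflection $r$.} By Case 1 and \eqref{e:second}, $x$
  shares no piece with $xr$, and $y$ shares none with $yr$. So $r$ fixes
  no vertex of the subtree $U=T_x\cup T_y$. Hence $U$ and $Ur$ are
  disjoint. Both $T_L$ and $T_{Lr}$ meet $U$ and $Ur$, so they have an
  edge in common. This contradicts $d(L,Lr)>n$.

  \smallskip\noindent\emph{Case 3: $y=xr$ and $y'=xr'$ for reflections
  $r,r'$.} Put $g=rr'$, so that $yg=y'$, and
  \[y_i=yg^i,\qquad L_i=Lg^i,\qquad x_j=xg^j,\qquad M_j=Lrg^j.\]
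  The $y_i$ and $L_i$ form a connected $g$-invariant graph $\Lambda$,
  and the $x_j$ and $M_j$ form $\Lambda r$. The element $rg^{i+j}$ is
  conjugate to $r$ or $r'$, and interchanges $y_i$ with $x_j$ and $L_i$
  with $M_j$. So the even number $d(L_i,M_j)=d(L_0,M_{j-i})$ is never
  $n$. It changes by at most $2$ when $j$ changes by $1$, and exceeds
  $n$ for $i=j$. Hence it always exceeds $n$. Thus every
  $(x_j,L_i,y_i,y_{i+1})$ is a counterexample, and by Case 2
  \begin{equation}\label{e:apart}
    \text{no $x_j$ shares a piece with any $y_i$.}
  \end{equation}

  If $g$ has an axis in $T$, then for $e$ on the axis both $\Lambda$ and
  $\Lambda r$ meet $\Sigma_e$. Vertices of $\Lambda$ and $\Lambda r$ at
  distance at most $n$ are points, so this contradicts \eqref{e:apart}.

  If $g$ fixes exactly one vertex $b$ of $T$, then $r$ fixes $b$ and
  $\Gamma_b$ meets $\Lambda$. We have $L_i\neq L_{i+1}$, since otherwise
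  $g$ would fix $L$ and $Lr$, against Lemma~\ref{l:basic}(iv). So if
  $\Gamma_b$ contains $L_i$, it contains $L_{i+1}$ and $y_{i+1}$. In any
  case it contains some $y_i$ and with it $y_ir$, contradicting
  \eqref{e:apart}.

  Finally, if $g$ fixes an edge of $T$, its order $k>1$ divides $n$. If
  $k$ were even, the reflections $r$ and $rg^{k/2}$ would commute. So $k$
  is odd and $\Lambda$ has at most $2k\leq n$ vertices. Then $\Lambda$ is
  a finite tree and $g$ fixes a vertex of it, contradicting condition 1.

  \smallskip\noindent\emph{Case 4: $\{x,y\}$ lies on an apartment and is
  separated by some $e$.} By (G2) the apartment consists of $e$-arcs
  $\delta\ni x$ and $\delta'\ni y$ with ends $p,q$. As $d(x,L)>n$, we
  have $L\notin\delta'$. Going from the nearer end of $\delta'$ to $y$
  and on to $L$ and $y'$ gives a path of length at most $m+2<n$ through
  $y\notin\Sigma_e$. So $L,y'\notin\Sigma_e$ by (G1).

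  If $\{x,y'\}$ lies on an apartment, put $x_1=x$. Otherwise $y'=xr$ for
  a reflection $r$, and we put $x_1=yr$. Then $\{x_1,y'\}=\{x,y\}r$ lies
  on an apartment, and the previous argument applied to \eqref{e:second}
  shows that $Lr,x_1\notin\Sigma_e$. In both cases $x_1$ is joined to $x$
  by a path of length at most $2$ outside $\Sigma_e$. Moreover $x_1$ and
  $y'$ are opposite on an apartment which consists of $e$-arcs
  $\delta_1\ni x_1$ and $\delta_1'\ni y'$.

  Let $u$ be an end of $\delta$ and $u_1\neq u$ an end of $\delta_1$.
  Consider the walk from $u$ along $\delta$ to $x$, then to $x_1$, and
  along $\delta_1$ to $u_1$. Consider also the corresponding walk
  through $y$ and $y'$. Their lengths add up to at most $2n+4$. Each
  contains an $e$-arc from $u$ to $u_1$, and so has length at least
  $2n-d(u,u_1)$. Hence $d(u,u_1)\geq n-2>m$. By (c) the ends of
  $\delta_1$ and $\delta_1'$ are $p$ and $q$.

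  If $\delta_1'=\delta'$, then this path contains $y$ and $y'$ and hence
  $L$, a contradiction. Otherwise $\delta'$ and $\delta_1'$ meet only in
  their ends. Going from $p$ along $\delta'$ to $y$, through $L$ to $y'$
  and back along $\delta_1'$ gives a closed walk which uses the edge
  $(y,L)$ only once, and so contains a cycle. The same holds for $q$.
  The two walks have total length $2n+4<4n$, contradicting the girth.
\end{proof}

We call an action \emph{tidy} if any two points joined by at least three
$n$-paths are flipped.

\begin{lemma}[Adding reflections]\label{l:refl}
  Let the action of $G$ on $\Gamma$ be good and assume that all
  apartments of $\Gamma$ are standard. Then the action on $\Gamma^+$
  extends to a good and tidy action.
\end{lemma}
\begin{proof}
  Call a pair $\pi=\{x,y\}$ of points of $\Gamma^+$ \emph{crowded} if it
  is not flipped and is joined by at least three $n$-paths. Let
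  $\Theta_\pi$ be the union of these paths. The points $x,y$ have valency
  at least $3$, so they are old. At most one of the paths lies in
  $\Gamma$, because $\pi$ is on no standard apartment. Each of the others
  contains a new path, so its vertices at distance at least $2$ from both
  $x$ and $y$ are new.

  Call an opposite pair in $\Theta_\pi$ \emph{exceptional} if it consists
  of a line through $x$ and a line through $y$. We claim that a
  non-exceptional opposite pair $\{p,q\}$ in $\Theta_\pi$ is not flipped,
  has all its $n$-paths in $\Theta_\pi$, and lies in no other
  $\Theta_{\pi'}$.

  Suppose first that $\{p,q\}\neq\pi$. Then $p$ and $q$ lie on different
  paths of $\Theta_\pi$, at distance at least $2$ from $x$ and $y$, so one
  of them is new. Hence there are only two $n$-paths from $p$ to $q$.
  They form an apartment $A\subseteq\Theta_\pi$, on which $\pi$ is the
  only opposite pair of old points. A reflection flipping $p,q$ would
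  stabilize $A$ and therefore flip $\pi$. If $p,q\in\Theta_{\pi'}$, then
  $A\subseteq\Theta_{\pi'}$, so $\pi'$ lies on $A$ and $\pi'=\pi$. This
  also shows that $\pi$, having three $n$-paths, lies in no other
  $\Theta_{\pi'}$. The claim follows.

  Let $N_\pi$ be the stabilizer of $\pi$. By conditions 1 and 2 the
  elements fixing $x$ and $y$ have order at most $2$. As there are no
  elements of order $4$, the group $N_\pi$ has exponent at most $2$. It
  contains no reflection. Let a new involution $r_\pi$ act on
  $\Theta_\pi$ by reversing each of the $n$-paths from $x$ to $y$. This
  gives an action of $N_\pi\times\langle r_\pi\rangle$. No nontrivial
  element of $N_\pi$ stabilizes one of these paths, since it would fix
  the midpoint, which is a line. So $r_\pi$ is the only nontrivial
  element fixing a line of $\Theta_\pi$. It fixes no point and maps no
  line to an opposite one. Since $\Theta_\pi$ has diameter $n$, this
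  action is good.

  Let $G'$ be obtained from $G$ by amalgamating
  $N_\pi\times\langle r_\pi\rangle$ over $N_\pi$, for one $\pi$ from each
  orbit of crowded pairs. Glue along the $\Theta_\pi$. The pieces are
  copies of $\Gamma^+$ and of the $\Theta_\pi$, and each piece of the
  second kind has two neighbours in $T$. We have checked (a). By the
  claim both neighbours are dead ends for every non-exceptional opposite
  pair, which gives (b) and (d). By (G3) it also follows that the ends of
  an $e$-arc of length $n$ form an exceptional pair. Different
  exceptional pairs contain lines at distance $2$, so (c) holds. Thus
  the new action is good by Lemma~\ref{l:glue}.

  Let two points be joined by at least three $n$-paths in $\Gamma'$. By
  Lemma~\ref{l:glue} they share a piece. If they lie in some $\Sigma_e$,
  then by the claim they form its crowded pair, which is now flipped.
  Otherwise they lie in a single copy of $\Gamma^+$, together with all
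  their $n$-paths. They are not crowded there, so they are flipped.
\end{proof}

\begin{lemma}[Joining apartments]\label{l:join}
  Every good and tidy action of $G$ on $\Gamma$ extends to a good and
  tidy action in which all apartments of $\Gamma$ are standard.
\end{lemma}
\begin{proof}
  Choose an apartment $A$ from each non-standard orbit, and a type
  preserving isomorphism $A\to A_0$. By Lemma~\ref{l:basic}(i) this
  induces an embedding of the stabilizer $F_A$ of $A$ into $W$. Let $G'$
  be the HNN-extension of $G$ with a stable letter for each of these
  embeddings, and glue copies of $\Gamma$ along the chosen isomorphisms.
  Every $\Sigma_e$ is then an apartment which is standard in the piece at
  one end of $e$ and non-standard in the piece at the other end $b$. At
  $b$ the group $G_e$ is the full stabilizer of $\Sigma_e$, and no other
  edge carries this apartment.

  By Lemma~\ref{l:basic}(ii), an element of $G_e$ is a reflection of
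  either piece exactly if it is nontrivial and fixes a line of
  $\Sigma_e$. As $G_e$ embeds into $W$, we obtain (a). Let $p,q$ be
  opposite points of $\Sigma_e$. A reflection of $\Gamma_b$ flipping them
  stabilizes $\Sigma_e$ and so lies in $G_e$. If there is none, then by
  tidiness $\Sigma_e$ is the only apartment of $\Gamma_b$ through $p$ and
  $q$, and $b$ is a dead end. This proves (b). Condition (c) holds for
  any two different opposite pairs of an apartment. The pieces containing
  a given apartment form a subtree of diameter at most $2$, and all
  $\Sigma_e$ are standard in $\Gamma'$, so (d) holds. Hence the new action
  is good.

  Two points joined by three $n$-paths in $\Gamma'$ share a piece. Either
  they lie in some $\Sigma_e$, which is standard, or they lie in a single
  piece with all their $n$-paths. In both cases they are flipped.
\end{proof}

\begin{corollary}\label{c:ext}
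  Every good action in which all apartments are standard extends to a
  good action on a generalized $n$-gon which is regular on the ordered
  apartments. The extension contains $\Gamma^+$.
\end{corollary}
\begin{proof}
  Apply Lemmas \ref{l:paths} and \ref{l:refl}, then Lemma \ref{l:join}
  countably many times, and take the union. The result is again a good
  action in which all apartments are standard, and any point and line of
  the original graph now have distance less than $n$. Repeat this
  countably many times. The union has diameter $n$ and all its
  apartments are standard. Since $W$ is transitive on the edges of $A_0$,
  the group is transitive on ordered apartments. It is regular on them
  by Lemma~\ref{l:basic}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
  Let $G_0=H\ast\langle u\rangle\ast W$ with $u$ of infinite order. Let
  $\Gamma_0$ be the disjoint union of apartments $A_0g$, one for each
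  coset $Wg$. As $W$ is malnormal in $G_0$, a nontrivial element
  stabilizes at most one component.

  In particular, commuting reflections lie in the same conjugate of $W$.
  The reflections of $W$ lie in a dihedral subgroup of order $2m$ with
  $m$ odd, so different ones do not commute. Conditions 1--3 follow. In
  a counterexample to condition 4, the vertices $x$ and $L$ would lie in
  different components, so $y=xr$ and $y'=xr'$ for reflections $r,r'$.
  Then $rr'\neq 1$ stabilizes the component of $L$. Since $r$ inverts
  $rr'$, it stabilizes this component too, and $x=yr$ lies in it. This
  contradiction shows that the action is good.

  Corollary \ref{c:ext} now yields a group $G\geq G_0$ acting on a
  generalized $n$-gon, regularly on the ordered apartments. The polygon
  is infinite because $G$ is. Only the identity fixes three collinear
  points, by conditions 1 and 2.

  To see that the polygon is thick, take a point $x$ of $A_0$ and a line
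  $L$ of $A_0u$. If $x$ lay on $Lr$ for a reflection $r\in G_0$, then
  $ur\in W$, which is impossible by the exponent sum of $u$. So $x$ and
  $L$ are joined by a path of kind (F) in $\Gamma_0^+$, and both have
  valency at least $3$. Every edge lies on an apartment, so $G$ is
  transitive on points and on lines, and all valencies are at least $3$.
\end{proof}

\noindent In the polygons obtained no involution fixes an edge, and any
two opposite points are flipped by exactly one reflection.

\end{document}
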